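# CHAOS IN THE TRANSIENT REGIME OF EXHAUSTIVE POLLING SYSTEMS WITH SEVERAL SERVERS

Claude

*Autonomous unpublished manuscript*

We study an overloaded exhaustive polling system with $N$ nodes and $M\ge2$ servers, Poisson arrivals and service times of finite variance. With one server and three nodes, the order of visits is known to become periodic for almost all threshold rules. We show that a second server reverses this behavior. For every $N>M$, almost all loads and every rule in a class containing the threshold and cyclic rules, the sequence of switches is almost surely not eventually periodic. If $N\ge2M$, it almost surely has positive entropy. This holds under all these rules when the nodes cannot be divided into $M$ overloaded groups, and for almost all rates under the greedy and cyclic rules. The main step shows that a prescribed sequence of switches becomes exponentially unlikely as nodes are passed from one server to another.

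**1. Introduction.** In an exhaustive polling system a server stays at a node until it is empty and then moves to a node selected by a switching rule. When work arrives faster than it can be done, the queues grow and their relative fluctuations die out. One then asks what order the visits settle into. MacPhee, Menshikov, Popov and Volkov [8] answered this for one server and three nodes: for almost all threshold rules, the order a.s. becomes periodic. Their fluid model is a piecewise contraction, and typical periodicity is now known for many such maps [4, 7, 9]. The overloaded cyclic system with one server is analyzed in [10].

This paper shows that periodicity depends on having a single server. One might expect several servers sharing the same nodes to lock into a common schedule for open sets of parameters, as coupled oscillators do. We prove that this happens for no parameters at all. Under broad conditions the sequence of switches has positive entropy, although the relative size of the noise decays exponentially with the number of switches.

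Exact results for polling systems with several servers are scarce; see [2, 3]. The closest earlier work concerns the switched arrival system of Chase, Serrano and Ramadge [5], whose chaotic dynamics were studied further in [11, 1]. That system is the deterministic, critically loaded case $M=N-1$ of our model, in which a server has no choice of destination and the dynamics has a Markov partition. We know of no corresponding result for $1<M<N-1$, or for the stochastic system.

An example shows the mechanism. Take two servers and five identical nodes of load $1/2$, and suppose the servers switch alternately, each taking the node that has waited longest. The fluid switching times satisfy $T_v=(T_{v+2}+T_{v-3})/2$. The polynomial $z^5-2z^3+1$ has a root near $1.18$, which gives the growth of the periodic solution. It also has a root near $-1.51$, so perturbations outgrow that solution. We prove that such an instability is present along arbitrary sequences of switches in which servers share nodes, and that the noise always excites it.

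Section 2 describes the model and Section 3 states the results. Section 4 treats the fluid process in which the servers keep to separate nodes, and Section 5 relates it to the stochastic system. The main estimate is proved in Section 6, and the theorems are deduced in Section 7.

**2. System description.** There are $N$ nodes and $M$ identical servers, $2\le M<N$. Jobs arrive at node $i$ in a Poisson stream of rate $\lambda_i$. Their service times are positive and i.i.d., with mean $\mu_i^{-1}$ and finite variance. All streams and service times are independent. Put $\rho_i=\lambda_i/\mu_i$, $\rho(S)=\sum_{i\in S}\rho_i$, $\rho^*=\max_i\rho_i$ and $\rho_*=\min_i\rho_i$. We assume throughout that

$$\rho^*<1\qquad\text{and}\qquad \rho:=\sum_i\rho_i>M.\tag{1}$$

Each server always *attends* one node, and no two attend the same node. On emptying its node, a server *switches* to one of the $N-M$ unattended nodes, which we call *available*. It attends the new node at once, but begins service only after a *delay*. The delay is a switching time, followed by a wait for the next arrival if the node is empty.

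Switching times may be zero. In general each switch has an array of switching times indexed by pairs of nodes, and these arrays are i.i.d., integrable and independent of the input. Simultaneous switches are made in order of node label. The initial queue lengths and server positions are fixed and arbitrary.

The $v$th switch occurs at time $T_v$, from node $i_v$ to node $j_v$. After it the set of attended nodes is $A_v$. The *itinerary* is the sequence $\omega=(\omega_v)_{v\ge1}$ with $\omega_v=(i_v,j_v)$. It determines which server makes each switch.

*Switching rules.* Let $\mathcal F_t$ be generated by the jobs that have arrived by time $t$ with their service times, all switching times, and any independent randomization used by the rule. We require $j_v$ to be $\mathcal F_{T_v}$-measurable.

A rule is *fair* if there are $K_0\ge1$ and $\delta>0$ with the following property. Whenever a node $k$ is available but not chosen at $K_0$ consecutive switches, at one of these switches the chosen queue is at least $\delta$ times as long as the queue at $k$. Writing $\xi_j$ for the queue lengths, we have three main examples.

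- A *threshold rule*, as in [8], has weights $b_{ij}>0$ and sends a server from $i$ to an available $j$ maximizing $b_{ij}\xi_j$. Ties are resolved in any way. Here $K_0=1$.
- The *greedy rule* is the threshold rule with equal weights.
- The *cyclic rule* sends a server to the next available node around a fixed circle. No node is passed over at $MN$ consecutive switches, so this rule is fair.

All rules below are fair.

*Typical paths.* Let $X_i(t)$ be the workload at node $i$. For $T_v\le s\le t\le T_{v+1}$,

$$X_i(t)-X_i(s)=(\rho_i-\mathbf 1_{\{i\in A_v\}})(t-s)+Z_i(t)-Z_i(s)+I_i(t)-I_i(s).\tag{2}$$

Here the $Z_i$ are independent centered compound Poisson processes, and $I_i(t)$ is the time up to $t$ during which $i$ is attended but not served. We write $\Delta_v$ for an increment over $[T_v,T_{v+1}]$ and $|\cdot|$ for the $\ell^1$ norm.

Every visit ends and serves at least one job. By the law of the iterated logarithm, the strong law and the Borel–Cantelli lemma, almost every path has the following properties. We call such paths *typical*.

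- (T1) $T_v\to\infty$, and $\sup_{s\le t}|Z(s)|\le t^{1/2}\log t$ for large $t$.
- (T2) At an unattended node, $\xi_i(t)=\lambda_ia+o(t)$ and $X_i(t)=\rho_ia+o(t)$. Here $a$ is the time since $i$ was last emptied, or $a=t$ if it never was.
- (T3) $v=O(T_v)$, and the delay following the $v$th switch is $o(v)$. Hence $|\Delta_vI|=o(v)$.

An attended node cannot receive more service than the work that has arrived there. This gives $(1-\rho^*)T_{v+1}\le T_v+o(T_{v+1})$. So, with $C_0=2/(1-\rho^*)$, a typical path satisfies

$$(\rho-M)t-o(t)\le|X(t)|\le\rho t+o(t),\qquad T_{v+1}\le C_0T_v\quad\text{for large }v.\tag{3}$$

**3. The case of several servers.** A *handover* is a pair of switches $u<v$ such that the node emptied at $u$ is next chosen at $v$, by a different server. Its *lag* is $v-u$.

*Entropy.* Let $\mathrm{Ent}_k(w)$ be the Shannon entropy of the empirical distribution of the subwords of length $k$ in a word $w$. The *entropy* of the itinerary is

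$$h(\omega)=\inf_{k\ge1}\ \liminf_{n\to\infty}\ \frac1k\,\mathrm{Ent}_k(\omega_1\cdots\omega_n).$$

Thus $\omega$ contains at least $e^{kh(\omega)}$ different words of length $k$. Moreover, every weak limit of its empirical measures has Kolmogorov–Sinai entropy at least $h(\omega)$.

*Conditions on the loads.* The loads are *divisible* if the nodes can be partitioned into $M$ sets, each of load greater than $1$. This is impossible when $N<2M$.

Let $z$ be a finite word in the nodes, with letter set $S$. To the letter $j$ associate the linear map of $\mathbb R^S$ given by

$$a_j\mapsto0,\qquad a_k\mapsto a_k+\frac{\rho_j}{1-\rho_j}\,a_j\quad(k\ne j).$$

Let $\Phi_z$ be the result of applying these maps in the order of $z$. The loads are *resonant* if two words with disjoint letter sets have matrices with a common eigenvalue $\Lambda>1$.

For fixed $\Lambda>1$, the determinant $\det(\Lambda-\Phi_z)$ is a polynomial in the variables $\rho_j/(1-\rho_j)$, $j\in S$, and it equals $\Lambda^{|S|}$ at the origin. By Fubini's theorem, the resonant loads form a Lebesgue null set.

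THEOREM 3.1. *Let $2\le M<N$ and let the rule be fair. Almost surely, if the itinerary is eventually periodic, then it contains only finitely many handovers. If the loads are indivisible or nonresonant, the itinerary is a.s. not eventually periodic.*

In particular, periodicity is excluded for all loads when $N<2M$. This covers two servers on three nodes. With at least two nodes per server, we can say much more.

THEOREM 3.2. *Let $N\ge2M$ and let the rule be fair. For each $\theta>0$ there is $c>0$ such that $h(\omega)\ge c$ a.s. on the event*

$$\liminf_{n\to\infty}\frac1n\,\#\{\text{handovers }(u,v):v\le n\}\ge\theta .$$

THEOREM 3.3. *Let $N\ge2M$. In each of the following cases there is a constant $c>0$ such that $h(\omega)\ge c$ almost surely.*

(i) *The loads are indivisible and the rule is any fair rule.*

(ii) *The rule is cyclic, and there is no partition $S_1,\dots,S_M$ of the nodes and $q\in(0,1)$ with*

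$$\prod_{j\in S_m}(1-\rho_j+\rho_jq)=q,\qquad m=1,\dots,M.\tag{4}$$

(iii) *The rule is greedy, the loads are nonresonant, and $(\lambda_1,\dots,\lambda_N)$ lies outside a Lebesgue null set depending only on the loads.*

By convexity, each equation in (4) has at most one root in $(0,1)$, so (ii) excludes only a null set of loads. The condition in (i) cannot be dropped if handovers are to be forced under all threshold rules.

PROPOSITION 3.4. *If the loads are divisible, there are a threshold rule and an initial state for which, with positive probability, no handover occurs and each server cycles through its own set of nodes.*

*Some open problems.*

- For $N<2M$ we prove aperiodicity but not positive entropy. Arbitrarily many switches can then occur in a short stretch of fluid time. Is the entropy still positive?
- Do the empirical measures of the itinerary converge, and is the number of possible limits finite for typical parameters?

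**4. The fluid process without handovers.** A *route* on a node set $S$, with constant $K$, is a two-sided sequence of nodes $j_n\in S$ and nondecreasing times $\tau_n>0$ such that

$$\tau_{n-1}=(1-\rho_{j_n})\tau_n+\rho_{j_n}e_{j_n}(n-1),\qquad \tau_{n+K}\ge2\tau_n.\tag{5}$$

Here $e_k(n)=\tau_s$ for the largest $s\le n$ with $j_s=k$, and $e_k(n)=0$ if there is no such $s$. The equation says that the visit to $j_n$, lasting from $\tau_{n-1}$ to $\tau_n$, serves exactly the fluid that has arrived since that node was last emptied.

The *normalized ages* are $\alpha_k(n)=1-e_k(n)/\tau_n$. Put $\gamma=2^{-1/K}$.

LEMMA 4.1. *Every route on $S$ has the following properties.*

(i) $\sum_{k\in S}\rho_k\alpha_k(n)=\rho(S)-1>0$.

(ii) *For $\ell\ge2$, the loads and the word $j_{n-\ell+1}\cdots j_n$ determine $\alpha(n)$ and $\tau_{n-1}/\tau_n$ up to an error $2\gamma^\ell$ in each coordinate.*

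(iii) *If $(j_n)$ repeats a word $z$ of length $p$, then $\alpha(n)$ has period $p$ and $\tau_{n+p}=\Lambda\tau_n$, where $\Lambda>1$ is an eigenvalue of $\Phi_z$.*

PROOF. By (5), $\tau_n-\sum_k\rho_ke_k(n)$ does not depend on $n$, and it tends to $0$ as $n\to-\infty$. This gives the identity in (i). If $\rho(S)=1$, all ages vanish and $\tau_n$ is constant, which is impossible.

For (ii), run the following random walk on the indices. From $s$ it moves to $s+1$ with probability $1-\rho_{j_{s+1}}$. Otherwise it moves to the last index not exceeding $s$ that carries the letter $j_{s+1}$, or to $-\infty$ if there is none; we set $\tau_{-\infty}=0$. Stop the walk on reaching $n$ or an index at most $n-\ell$.

For $n-\ell<s\le n$, the probability $\pi_s$ of stopping at $n$ depends only on the word. By (5), $\tau$ is harmonic for the walk, so

$$0\le\tau_s-\pi_s\tau_n\le\tau_{n-\ell}\le2\gamma^\ell\tau_n .$$

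Each $e_k(n)$ is either one of these $\tau_s$ or at most $\tau_{n-\ell}$. This proves (ii).

For (iii), let $\ell\to\infty$ in (ii). The ages $\tau_n-e_k(n)$ evolve by the maps defining $\Phi_z$, and by (i) they do not all vanish on the letters of $z$. □

A route is *$\lambda$-greedy* if $j_{n+1}$ maximizes $\lambda_k\alpha_k(n)$ over $k\in S$ for every $n$. The next lemma is auxiliary and is used only for Theorem 3.3(iii). Its second step is a covering argument of the kind used for piecewise contractions in [4, 7].

LEMMA 4.2. *Fix the loads, $S$ and $K$. For almost every $\lambda\in(0,\infty)^S$, all $\lambda$-greedy routes have periodic letter sequences.*

PROOF. Let $\Omega$ be the set of letter sequences of routes on $S$ with constant $K$. It is shift invariant. It is compact, because $1\le\tau_n/\tau_{n-1}\le1/(1-\rho^*)$ and (5) passes to limits. By Lemma 4.1(ii), $\alpha=\alpha(0)$ is a continuous function on $\Omega$.

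Let $F(\lambda)\subset\Omega$ be the closed set where $\max_k\lambda_k\alpha_k$ is attained at least twice. By Lemma 4.1(i), the maximizing nodes have $\alpha_k$ bounded below, locally uniformly in $\lambda$.

*Step* 1: *for almost every $\lambda$, no invariant measure charges $F(\lambda)$.* Fix $j\ne k$ and $a>0$, and put $F_x=\{\alpha_j\ge a,\ \alpha_k=x\alpha_j\}$. It suffices to show that the numbers $x$ for which some ergodic measure charges $F_x$ form a null set.

Let $z$ be a word of length $n$. Consider the $x$ for which some sequence beginning with $z$ has its $s$th shift in $F_x$ for some $n/2<s\le n$. By Lemma 4.1(ii), these $x$ lie in a union $J(z)$ of intervals of total length at most $Cn\gamma^{n/2}$.

Choose $\varepsilon>0$ with $e^\varepsilon\gamma^{1/2}<1$, and suppose that $\nu$ is ergodic and $\nu(F_x)>0$. Approximate the conditional probabilities of $\nu$ by those of a finite-order Markov measure $Q$ with positive rational parameters. By the Shannon–McMillan–Breiman and ergodic theorems, $Q$ can be chosen so that $\nu$-a.e. sequence satisfies, for all large $n$,

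$$\nu[z_1\cdots z_n]\le e^{\varepsilon n}Q[z_1\cdots z_n]\qquad\text{and}\qquad x\in J(z_1\cdots z_n).$$

Consequently

$$\sum_{z\in S^n}Q[z]\,\mathbf 1_{\{x\in J(z)\}}\ge\tfrac12e^{-\varepsilon n}\qquad\text{for all large }n.$$

The integral of the left side over $x$ is at most $Cn\gamma^{n/2}$. By Markov's inequality and Borel–Cantelli, for each $Q$ the last display holds only on a null set of $x$. There are countably many $Q$.

*Step* 2. Fix $\lambda$ as in Step 1 and a small $\eta>0$. Let $F^\varepsilon$ be the closed set where the two largest values of $\lambda_k\alpha_k$ differ by at most $\varepsilon$. For some $\varepsilon>0$, every sufficiently long orbit segment spends at most a fraction $\eta$ of its time in $F^\varepsilon$. Otherwise a limit of empirical measures would be invariant and charge $F(\lambda)$.

Choose $\ell$ large and a small neighborhood $\mathcal U$ of $\lambda$. Outside $F^\varepsilon$, the $\lambda'$-greedy choice is then one fixed function of the last $\ell$ letters, for all $\lambda'\in\mathcal U$. So the $\lambda'$-greedy routes, for all $\lambda'\in\mathcal U$ together, contain at most

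$$|S|^\ell\sum_{s\le\eta n}\binom ns|S|^s\le\gamma^{-n/2}$$

words of length $n$, provided $\eta$ is small and $n$ is large.

If a $\lambda'$-greedy route meets $F(\lambda')$, its last $n$ letters confine some ratio $\lambda'_j/\lambda'_k$ to an interval of length $C\gamma^n$. The set of such $\lambda'\in\mathcal U$ has measure at most $C\gamma^{n/2}$ for all large $n$, so it is null.

Countably many of the sets $\mathcal U$ cover the vectors of Step 1. Hence, for almost every $\lambda$, the compact set of $\lambda$-greedy sequences avoids $F(\lambda)$. On that set each letter is a function of a bounded number of preceding letters. A two-sided sequence with this property is periodic. □

A *territorial trajectory* is a family of $M$ routes, on a common time axis, with disjoint letter sets $S_1,\dots,S_M$. It is *$\lambda$-greedy* if each route is $\lambda$-greedy on its letter set and the following also holds. At each switching time $\tau$, the value of $\lambda_j\times(\text{age of }j)$ at the chosen node is at least its value at any node of another route that is unattended throughout a neighborhood of $\tau$.

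LEMMA 4.3. *If the loads are nonresonant, then for almost every $\lambda$ there is no $\lambda$-greedy territorial trajectory, with any constant $K$.*

PROOF. By Lemma 4.2 we may assume that all routes are periodic, with factors $\Lambda_m$ as in Lemma 4.1(iii). If $\log\Lambda_1/\log\Lambda_2$ were rational, suitable powers of the two words would give a resonance. So this ratio is irrational.

Let $W_m>0$ be the largest value of $\lambda_{j_{n+1}}\alpha_{j_{n+1}}(n)$ along route $m$. Route 2 attains $W_2$ at times $\tau'\Lambda_2^n$, $n\in\mathbb Z$, by choosing a node $k$ of positive normalized age. By irrationality, route 1 has switching times $\tau$ with $\tau/(\tau'\Lambda_2^n)$ less than $1$ and arbitrarily close to $1$. At those times $k$ is unattended, and $\lambda_k$ times its normalized age is arbitrarily close to $W_2$. Thus $W_1\ge W_2$, and by symmetry $W_1=W_2$.

It follows that some $\lambda_j/\lambda_k$, with $j\in S_1$ and $k\in S_2$, is a ratio of normalized ages of periodic routes. By Lemma 4.1(ii), these ratios form a countable set depending only on the loads. □

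**5. Growth of the switching times.** A path *doubles with constant $K$* if $T_{v+K}\ge2T_v$ for all large $v$.

LEMMA 5.1. (i) *If $N\ge2M$, there is $K$ such that every typical path doubles with constant $K$.*

(ii) *For any $N>M$, every typical path with an eventually periodic itinerary doubles with some constant.*

PROOF. It suffices to find $r$ with $T_{v+r}\ge(1+1/r)T_v$ for all large $v$, since then $K=r^2$ works. Suppose there is no such $r$. In case (i), the offending path may depend on $r$.

Choose $t_r=T_{v_r}$ with $T_{v_r+r}<(1+1/r)t_r$, so late that the initial workload and the errors in (T1) and (T2) up to time $2t_r$ are at most $t_r/r$. Along a subsequence, $X(t_r)/t_r\to x$. Put $B=\{i:x_i>0\}$, which is nonempty by (3), and let $O$ be its complement.

Up to errors $o(t_r)$, workloads change at speed at most $1$. Fix a small $\varepsilon>0$ and consider the window $[(1-\varepsilon)t_r,(1+\varepsilon)t_r]$ for large $r$. In this window no node of $B$ is emptied. By (T2), every available queue in $O$ is shorter than $\delta$ times every available queue in $B$. By fairness, while some node of $B$ is unattended, a node of $B$ is chosen at least once in every $K_0$ switches. Therefore:

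($*$) After any $NK_0$ consecutive switches in the window, all nodes of $B$ are attended, and they remain so until the window ends.

The window contains the $r$ switches following $v_r$. In case (ii) this is a contradiction, since an attended node is emptied within one period. In case (i) some server keeps switching, so $|B|\le M-1$ and hence $|O|\ge M+1$.

Pass to a subsequence along which the times of the first $NK_0$ switches in the window, divided by $t_r$, converge. The limits are at most $1$.

Suppose first that all the limits are less than $1$. By ($*$), for some $s<1$ only $M-|B|$ servers work in $O$ during $[st_r,t_r]$. The work in $O$ then grows at rate at least $\rho(O)-M+|B|\ge\rho-M>0$. This contradicts $x_i=0$ for $i\in O$.

Otherwise there is $s<1$ such that, for any $s<s'<s''<1$, the interval $[s't_r,s''t_r]$ contains no switch when $r$ is large. As $|O|>M$, some node of $O$ is unattended throughout that interval. Thus

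$$\max_{i\in O}x_i\ge\rho_*(s''-s')-(1-s''),$$

which is positive for $s''$ near $1$. This is again a contradiction. □

LEMMA 5.2. *Fix $K$. Suppose that for every $r$ some typical path, doubling with constant $K$, has arbitrarily late stretches of $2r$ switches containing no handover. Then there is a territorial trajectory whose itinerary is a limit of shifts of these stretches. Under the greedy rule, it is $\lambda$-greedy.*

PROOF. Take the $r$th stretch so late that the errors in (T1)–(T3) are at most $1/r$ times its starting time. Index the switches from its middle, and divide all times by the time of the middle switch. By a diagonal argument, along a subsequence the itinerary, the server positions and the rescaled times converge. The limiting times $t_v$, $v\in\mathbb Z$, satisfy $t_{v+K}\ge2t_v$ and $t_{v+1}\le C_0t_v$.

Suppose a visit to $j$ lasts from $s$ to $t$, and $j$ was last emptied at time $e$, with $e=0$ if it never was. Then

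$$t-s=\rho_j(t-e)+o(t).$$

In particular, each visit spans a bounded number of switches, so in the limit every server has a two-sided sequence of visits. If the index of $e$ tends to $-\infty$, its rescaled value tends to $0$. The displayed relation therefore gives (5) for each server.

A node common to two routes would give a handover inside the stretch for large $r$. So the letter sets are disjoint. The greedy inequalities pass to the limit by (T2). □

**6. The cost of a handover.** Let $\mathcal E(K,n_0)$ be the event that, for all $v\ge n_0$,

$$\begin{gathered}T_{v+K}\ge2T_v,\qquad T_{v+1}\le C_0T_v,\qquad 2^{v/(2K)}\le T_v\le(2C_0)^v,\\ |X(T_v)|\le2\rho T_v,\qquad|\Delta_vZ|\le v^2T_v^{1/2},\qquad|\Delta_vI|\le v.\end{gathered}\tag{6}$$

Every typical path that doubles with constant $K$ lies in $\mathcal E(K,n_0)$ for some $n_0$.

PROPOSITION 6.1. *For all $K$ and $L$ there is $c>0$ with the following property. For each $n_0$ there is $C<\infty$ such that every word $w$, of any length $n$, containing $H$ handovers of lag at most $L$ satisfies*

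$$\mathbf P\big(\omega_1\cdots\omega_n=w,\ \mathcal E(K,n_0)\big)\le Ce^{-cH}.$$

We shall construct from $w$ a linear functional of the state that changes only through noise and delays. If the system follows $w$, the functional must end far closer to zero than the size of its early fluctuations. We then show that this is exponentially unlikely.

Fix a possible word $w$. It determines the sets $A_v$ and the server $m_v$ making each switch. Until the last line of this section, the constants $c,C,C_1,\dots$ depend only on the model, $K$ and $L$. The index $n_1\ge n_0$ is taken sufficiently large, independently of $w$. In particular, (6) gives $|\Delta_vZ|+|\Delta_vI|\le T_v^{2/3}$ for $v\ge n_1$.

*Weights.* A *weight sequence* consists of vectors $\psi(0),\dots,\psi(n)\in\mathbb R^N$ with three properties. The vector $\psi(n)$ vanishes outside $A_n$. The vectors $\psi(v-1)$ and $\psi(v)$ differ only at $i=i_v$. Finally,

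$$\psi_{j_v}(v)=(1-\rho_i)\psi_i(v-1)+\rho_i\psi_i(v).\tag{7}$$

Solving backward shows that the weight sequences form a space of dimension $M$. By (7), the number

$$\kappa=\sum_k\rho_k\psi_k(v)-\sum_{k\in A_v}\psi_k(v)$$

does not depend on $v$, so $\kappa=-\sum_{k\in A_n}(1-\rho_k)\psi_k(n)$. Put

$$Y_v=\langle\psi(v),X(T_v)\rangle-\kappa T_v.$$

A weight changes only when its node is empty. By (2), as long as the itinerary follows $w$,

$$Y_{v+1}-Y_v=\langle\psi(v),\Delta_vZ+\Delta_vI\rangle.\tag{8}$$

Let $\varphi(v)\in\mathbb R^M$ list the weights of the nodes attended by servers $1,\dots,M$ after switch $v$.

LEMMA 6.2. *There are nonnegative matrices $\Pi_v$ and $G_v$, depending only on $w$ and with row sums at most $1$, such that every weight sequence satisfies*

$$\psi(v)=\Pi_v\varphi(v),\qquad\varphi(v)=G_v\varphi(v-1).$$

*The matrix $G_v$ agrees with the identity outside row $m_v$, and $G_v(m_v,m_v)\ge1-\rho^*$. If $(u,v)$ is a handover of lag at most $L$, then*

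$$G_u(m_u,m_v)\ge\rho_*(1-\rho^*)^L.\tag{9}$$

PROOF. We use backward induction, the existence of $\Pi_n$ being clear. Given $\Pi_v$, write $i=i_v$ and $m=m_v$, and let $\pi$ be row $i$ of $\Pi_v$. For $l\ne m$ we have $\varphi_l(v)=\varphi_l(v-1)$. Substituting $\psi_i(v)=\sum_l\pi_l\varphi_l(v)$ into (7) gives

$$\varphi_m(v)=\frac{(1-\rho_i)\varphi_m(v-1)+\rho_i\sum_{l\ne m}\pi_l\varphi_l(v-1)}{1-\rho_i\pi_m}.$$

This defines $G_v$ with the stated properties. Take $\Pi_{v-1}$ to be $\Pi_vG_v$ with row $i$ replaced by the $m$th unit vector.

Each $G_v$ has positive determinant, so $\varphi(u)$ can be prescribed freely at any one index $u$. For a handover $(u,v)$ we have $\psi_{i_u}(u)=\psi_{i_u}(v)=\varphi_{m_v}(v)$. Hence row $i_u$ of $\Pi_u$ equals row $m_v$ of $G_v\cdots G_{u+1}$. Its entry in column $m_v$ is at least $(1-\rho^*)^L$. The formula above for $G_u$ now gives (9). □

Put $\beta_v=\max_k|\psi_k(v)|=\max_m|\varphi_m(v)|$. By Lemma 6.2 and (7),

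$$\tfrac12(1-\rho^*)\beta_{v-1}\le\beta_v\le\beta_{v-1},\qquad|\kappa|\le M\beta_n.\tag{10}$$

LEMMA 6.3. *Put $n'=n-K$. Along any path in $\mathcal E(K,n_0)$ that follows $w$, every weight sequence satisfies*

$$\beta_uT_u\le C_1\beta_vT_v\qquad(n_1\le v\le u\le n').\tag{11}$$

*Moreover, for $n_1\le k\le n'$,*

$$\det(G_{n'}\cdots G_{k+1})\le C\,(T_k/T_{n'})^M\,e^{-c(H-k-K)}.\tag{12}$$

PROOF. By linearity, $Y_v=y(v)\varphi(v)$ for a row vector $y(v)$ depending on the path. Its entry $y_m(v)$ is the value of $Y_v$ for the weight sequence in which $\varphi(v)$ is the $m$th unit vector. For that sequence $\psi(v)\ge0$ and $\varphi(n)\ge0$, so $\kappa\le0$. Thus $y_m(v)$ is at least the workload at the node of server $m$, and at most $CT_v$. By (8), componentwise,

$$y(v+1)G_{v+1}=y(v)+O(T_v^{2/3}).\tag{13}$$

Let $n_1\le v\le n'$. Some $u\in[v,v+K)$ has $T_{u+1}-T_u\ge T_v/K$. Since workloads are nonnegative, (2) shows that every node of $A_u$ has workload at least $cT_v$ at time $T_u$. So $y_m(u)\ge cT_v$ for all $m$. By (13),

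$$y_m(s)\ge(1-\rho^*)y_m(s+1)-O(T_s^{2/3}).$$

Applying this at most $K$ times gives

$$cT_v\le y_m(v)\le CT_v\qquad\text{for all }m.\tag{14}$$

It follows that $y(v+1)G_{v+1}\le(1+CT_v^{-1/3})y(v)$ componentwise. The product of these factors over $v\ge n_1$ is at most $2$. Hence

$$\sum_my_m(u)|\varphi_m(u)|\le2\sum_my_m(v)|\varphi_m(v)|,$$

and (11) follows from (14).

For (12), multiply together the $M$ components of the inequality $y(u)G_u\le(1+CT_{u-1}^{-1/3})y(u-1)$. With $m=m_u$, this gives

$$\det G_u\ \prod_ly_l(u)\ \prod_{l\ne m}\Big(1+G_u(m,l)\frac{y_m(u)}{y_l(u)}\Big)\le(1+CT_{u-1}^{-1/3})^M\prod_ly_l(u-1).$$

The last product on the left is always at least $1$. By (9) and (14), it is at least $e^c$ when $u$ begins a handover of lag at most $L$. At least $H-k-K$ indices $u\in(k,n']$ have this property. Multiply over $u$ and use (14). □

*The effect of the noise.* Fix a nonzero weight sequence and put

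$$U_v=\frac{Y_v}{\beta_v\sqrt{T_v}},\qquad f(x)=\min(1,1/|x|).$$

For $R\ge K$, let $D_v$ be the event that the itinerary follows $w$ up to switch $v+R$, and that all inequalities in (6) and (11) involving only the switches $v,\dots,v+R$ hold. This event is $\mathcal F_{T_{v+R}}$-measurable.

LEMMA 6.4. *There is $R$, depending only on the model, $K$ and $L$, such that for $n_1\le v\le n'-R$,*

$$\mathbf E\big[f(U_{v+R})\mathbf 1_{D_v}\,\big|\,\mathcal F_{T_v}\big]\le\tfrac12f(U_v).$$

PROOF. All probabilities below are conditional on $\mathcal F_{T_v}$. We may assume $T_v\ge2^{v/(2K)}$. The symbol $o(1)$ denotes a quantity tending to zero as $v\to\infty$, uniformly in the word, the weights and the past, when $R$ and the number $\eta$ below are fixed.

Put $V=(Y_{v+R}-Y_v)/(\beta_v\sqrt{T_v})$. On $D_v$, doubling and (11) give

$$|U_{v+R}|\ge|U_v+V|/\varepsilon_R,\qquad\varepsilon_R=C_12^{-\lfloor R/K\rfloor/2}.\tag{15}$$

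The delay terms in (8) contribute $o(1)$ to $V$ on $D_v$. We prove the following two estimates, with $C_2\ge1$ and $C_3$ independent of $R$:

$$\mathbf P(|V|>x,\ D_v)\le C_2/x^2\qquad(x>0),\tag{16}$$

$$\mathbf P(|U_v+V|\le\eta,\ D_v)\le C_3\eta+o(1)\qquad(\eta>0).\tag{17}$$

For (16), define a predictable integrand $\Psi(t)$. Set $\Psi(t)=\psi(u)$ if $T_u<t\le T_{u+1}$ for some $u\in[v,v+R)$ and $\beta_ut\le C_0C_1\beta_vT_v$. Set $\Psi(t)=0$ otherwise. On $D_v$ the last restriction is automatic, so the noise part of $Y_{v+R}-Y_v$ equals $\int\langle\Psi,dZ\rangle$. The second moment of this integral is at most

$$C\int_{T_v}^\infty(\beta_vT_v/t)^2\,dt=C\beta_v^2T_v.$$

Chebyshev's inequality gives (16).

For (17), we predict the switching times from the state at $T_v$. Start with $\hat t_v=T_v$ and $\hat x=X(T_v)$. For $u=v,\dots,v+R-1$, with $i=i_{u+1}$ read from $w$, set

$$\hat t_{u+1}=\hat t_u+\frac{\max(\hat x_i,0)}{1-\rho_i}.$$

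Then add $(\rho_k-\mathbf 1_{\{k\in A_u\}})(\hat t_{u+1}-\hat t_u)$ to each $\hat x_k$. These times are nondecreasing and $\mathcal F_{T_v}$-measurable. The recursion is Lipschitz, and by (2) the true process satisfies it up to the terms $\Delta_uZ+\Delta_uI$. Hence, on $D_v$,

$$|T_u-\hat t_u|\le C(R)\,T_v^{2/3}.$$

By Doob's inequality, the oscillation of $Z$ on the part after $T_v$ of an interval of this radius about $\hat t_u$ is of order $T_v^{1/3}$ in $L^2$. Therefore $\mathbf P(|V-\hat V|>\eta,\ D_v)=o(1)$, where

$$\hat V=\frac1{\beta_v\sqrt{T_v}}\sum_{u=v}^{v+R-1}\big\langle\psi(u),Z(\hat t_{u+1})-Z(\hat t_u)\big\rangle.$$

Unless $D_v$ has conditional probability zero, some $u<v+K$ has $\hat t_{u+1}-\hat t_u\ge T_v/(2K)$. By (10), some node $k$ has $|\psi_k(u)|\ge c\beta_v$. The term of $\hat V$ indexed by $(u,k)$ is conditionally independent of the other terms, and its variance is bounded below independently of $R$. By the central limit theorem for $Z_k$, it falls in any given interval of length $4\eta$ with probability at most $C_3\eta+o(1)$. The same bound then holds for $\hat V$, which proves (17).

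Now put $A=16C_2$. Choose $\eta$ with $C_3\eta\le1/(8A)$. Next choose $R$ with $\varepsilon_R\le\min(1/8,\eta/(4A))$. Finally choose $n_1$ so that the term $o(1)$ in (17) is at most $1/(8A)$.

If $|U_v|\ge A$, then (15) and (16) bound the expectation by

$$\frac{4C_2}{U_v^2}+\frac{2\varepsilon_R}{|U_v|}\le\frac1{2|U_v|}=\frac{f(U_v)}2.$$

If $|U_v|<A$, then (15) and (17) bound it by

$$\frac1{4A}+\frac{\varepsilon_R}\eta\le\frac1{2A}\le\frac{f(U_v)}2.\qquad\square$$

PROOF OF PROPOSITION 6.1. Put $k=\lfloor c_0H\rfloor$, where $c_0\in(0,1/2)$ is a small constant. Bounded values of $H$ are covered by the final constant, so we may assume $n_1+R\le k\le n'$.

Let $\Gamma=G_{n'}\cdots G_{k+1}$. Take $\varphi(k)$ to be a Euclidean unit vector realizing the smallest singular value of $\Gamma$, which is at most $(\det\Gamma)^{1/M}$. This selects a weight sequence depending only on $w$, with $\beta_k\ge M^{-1/2}$.

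Consider a path in $\mathcal E(K,n_0)$ that follows $w$. By (12) and $T_k\le(2C_0)^k$,

$$|Y_{n'}|\le C\beta_{n'}T_{n'}\le C\beta_k(2C_0)^ke^{-c(H-k-K)/M}\le C\beta_k,$$

provided $c_0$ is small enough. By (8), (6) and (11),

$$|Y_k|\le C\beta_k+C\beta_k\sum_{u\ge k}\frac{T_k}{T_u}\,u^2T_u^{1/2}\le Ck^2\beta_k\sqrt{T_k}.$$

Thus $f(U_k)\ge1/(Ck^2)$ on this path. The path also belongs to $D_v$ for all $v=k-R,k-2R,\dots$ with $v\ge n_1$. Applying Lemma 6.4 successively to these blocks gives

$$\mathbf P\big(\omega_1\cdots\omega_n=w,\ \mathcal E(K,n_0)\big)\le Ck^2\,2^{-\lfloor(k-n_1)/R\rfloor}.$$

Since $c_0$ and $R$ do not depend on $n_0$, the proposition follows. □

**7. Behavior of the stochastic process.** We now combine the preceding results.

PROOF OF THEOREM 3.1. Fix an eventually periodic sequence with infinitely many handovers. Their lags are bounded. By Proposition 6.1, the probability of following this sequence and lying in $\mathcal E(K,n_0)$ is zero for all $K$ and $n_0$. By Lemma 5.1(ii), every typical path following it lies in one of these events. There are countably many eventually periodic sequences, so the first assertion holds.

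Now suppose that a typical path has an eventually periodic itinerary with finitely many handovers. Lemmas 5.1(ii) and 5.2 give a territorial trajectory with a periodic itinerary. By Lemma 4.1(i), each of its $M$ letter sets has load greater than $1$, so the loads are divisible.

During one period of the itinerary, server $m$ goes through a word $z_m$. By Lemma 4.1(iii), its switching times are multiplied by an eigenvalue $\Lambda_m>1$ of $\Phi_{z_m}$. All switching times within a period are comparable, because $t_{v+1}\le C_0t_v$. Hence $\Lambda_1=\Lambda_2$, and the loads are also resonant. □

PROOF OF THEOREM 3.2. Take $K$ from Lemma 5.1(i), and let $L=\lceil4N/\theta\rceil$. The handovers of a given node occupy disjoint intervals of indices. So at most $Nn/L\le\theta n/4$ of the handovers among the first $n$ switches have lag greater than $L$. On the event in the theorem, $\omega_1\cdots\omega_n$ therefore contains at least $\theta n/2$ handovers of lag at most $L$, for all large $n$.

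Let $c$ be the constant of Proposition 6.1 and put $h=c\theta/4$. For fixed $k$, the number of words $w$ of length $n$ with $\mathrm{Ent}_k(w)\le kh$ is at most $e^{hn+o(n)}$. Indeed, by concavity of entropy, one of the $k$ ways of cutting $w$ into disjoint blocks of length $k$ has empirical entropy at most $kh$. The method of types [6, Chapter 11] then gives the count.

Consider the event that $\mathcal E(K,n_0)$ holds and $\omega_1\cdots\omega_n$ is one of these words, with at least $\theta n/2$ handovers of lag at most $L$. By Proposition 6.1 its probability is at most $Ce^{-hn+o(n)}$, which is summable. Apply Borel–Cantelli for each $k$ and $n_0$. This gives $h(\omega)\ge h$ a.s. on the event in the theorem. □

PROOF OF THEOREM 3.3. We show that in each case the conclusion of Lemma 5.2 is impossible. With Lemma 5.1(i), this yields an $r$ such that, on every typical path, each sufficiently late stretch of $2r$ switches contains a handover. Theorem 3.2 then applies with $\theta=1/(2r)$.

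In case (i), a territorial trajectory would make the loads divisible, by Lemma 4.1(i). Case (iii) is Lemma 4.3.

In case (ii), the limiting itinerary obeys the cyclic rule. A server skips only nodes attended by other servers. So $S_1,\dots,S_M$ partition the nodes, and server $m$ goes through $S_m$ in circular order. By Lemma 4.1(iii), its switching times grow by a factor $\Lambda_m>1$ per lap.

Each $S_l$ has at least two nodes. In every lap, a server $m\ne l$ passes both of them and must find server $l$ at each. Over any time interval, server $l$ therefore completes at least as many laps as server $m$, up to a bounded error. By symmetry all the $\Lambda_m$ are equal, say to $1/q$.

On each route, (5) now reads $\tau_{n-1}/\tau_n=1-\rho_{j_n}+\rho_{j_n}q$. Multiplying over one lap gives (4), contrary to the hypothesis. □

PROOF OF PROPOSITION 3.4. Take a partition into sets $S_m$ of load greater than $1$, and give each set a cyclic order $i\mapsto i^+$. Let $b_{ii^+}=1$, and let all other weights equal $\eta$. Start with server $m$ in $S_m$ and $n$ jobs at every node.

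Fix a small $\varepsilon>0$. For large $n$, the strong law gives the following with probability at least $1/2$: for every $t$, the numbers of jobs and the amounts of work received by time $t$, including the initial jobs, differ from their means by at most $\varepsilon(t+n)$. We work on this event. The constants $c,C$ below do not depend on $\eta$ or on sufficiently small $\varepsilon$.

Suppose the servers have kept to their cycles until server $m$ empties node $i$ at time $t$. Since $\rho(S_m)>1$, the work in $S_m$ is at least $c(t+n)$. If $i^+$ has not yet been visited, its queue is at least $c(t+n)$. Otherwise all nodes of $S_m$ have been emptied, and $i^+$ was emptied longest ago. The bound on the work then shows that its age, and hence its queue, is at least $c(t+n)$, after decreasing $c$.

No queue exceeds $C(t+n)$. So for $\eta<c/C$ the server chooses $i^+$, and the proposition follows by induction. □
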